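\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}\ }

\title{The Exact Logical Depth of Random Trees\\ and Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logical depth $D(G)$ is the least quantifier depth of a first order sentence that characterizes a graph $G$ up to isomorphism. Bohman et al.\ found its order of magnitude for the giant component of $\cG(n,c/n)$ with fixed $c>1$, and its asymptotic value for a random tree.

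We find the exact value. In both cases, with high probability, $D=L+2$, where $L$ is the largest number of leaves adjacent to one vertex. The formula holds for the largest component of $\cG(n,c/n)$ below, at and above the phase transition, up to a sharp threshold at $c\sim\ln n/\log_2\ln n$. From there on, and well past the connectivity threshold, the depth is $(1+o(1))\log_2\ln n$.
\end{abstract}

\section{Introduction}

We consider first order sentences about finite graphs. Variables range over vertices, and the only relations are equality and adjacency. The \emph{depth} of a formula is the length of its longest chain of nested quantifiers. A sentence \emph{defines} a graph $G$ if its models are exactly the graphs isomorphic to $G$. The \emph{logical depth} $D(G)$ is the least depth of such a sentence. For background see the book \cite{Sp} and the survey \cite{PV}.

The logical depth of random graphs was first studied by Kim, Pikhurko, Spencer and Verbitsky \cite{KPSV}. When the average degree is bounded, the depth of the whole graph is linear in $n$, because the isolated vertices have to be counted. The interesting object is then the largest component. Bohman, Frieze, {\L}uczak, Pikhurko, Smyth, Spencer and Verbitsky \cite{B} proved that whp (with probability $1-o(1)$) the giant component of $\cG(n,c/n)$ with fixed $c>1$ has depth $\Theta(\ln n/\ln\ln n)$. They also showed that whp a uniformly random labeled tree of order $n$ has depth $(1+o(1))\ln n/\ln\ln n$. We know of no improvement on either estimate. Later work on sparse random graphs has dealt with color refinement, which corresponds to logic with counting quantifiers \cite{AKM,VZ}, and with distinguishing two independent samples of $\cG(n,n^{-\alpha})$ \cite{HZ}.

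We address the following questions.
\begin{description}
\item[Sections \ref{general} and \ref{pendant}:] How much does it cost to describe a graph once a skeleton of it has been defined?
\item[Section \ref{giant}:] What is the exact depth of the giant component, and how does it change as $c$ grows?
\item[Section \ref{trees}:] What is the exact depth of a random tree, and of the largest component at and below the phase transition?
\end{description}

Let $L(G)$ be the largest number of leaves adjacent to one vertex of $G$. In the next three statements $c=c(n)$, and $H$ is the largest component of $\cG(n,c/n)$, with ties broken by the smallest label.

\begin{theorem}\label{exact}
Fix $\varepsilon>0$. If $n^{-o(1)}\le c\le(1-\varepsilon)\ln n/\log_2\ln n$, then whp
\[ D(H)=L(H)+2. \]
Likewise, whp $D(T)=L(T)+2$ for a uniformly random labeled tree $T$ of order $n$.
\end{theorem}

\begin{corollary}\label{twopoint}
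Let $c>1$ be fixed, and let $j$ be the integer nearest to the positive root $x$ of $n(c\me^{-c})^x=\Gamma(x+1)$. Then whp $D(H)\in\{j+1,j+2\}$. In particular, whp $D(H)=(1+o(1))\ln n/\ln\ln n$. The same holds for $D(T)$, with $c\me^{-c}$ replaced by $\me^{-1}$.
\end{corollary}

\begin{theorem}\label{dense}
There is an absolute constant $C$ such that for $\sqrt{\ln n}\le c\le\exp(\ln^{1/10}n)$ whp
\[
\max\Big\{L(H)+2,\ \log_2\frac{\min\{c,\ln n\}}{\ln c}-C\Big\}\le D(H)\le
\max\Big\{L(H)+2,\ \log_2\frac{\ln n}{\ln\ln n}+C\Big\}.
\]
\end{theorem}

Together with the estimates of $L(H)$ in Section \ref{giant}, these results give whp
\[
D(H)=(1+o(1))\max\Big\{\frac{\ln n}{c+\ln\ln n},\ \log_2\ln n\Big\}
\qquad\text{for }1+\delta\le c\le\exp\big((\ln n)^{o(1)}\big),
\]
where $\delta>0$ is fixed. The upper limit on $c$ in Theorem \ref{exact} is sharp: at $c=(1+\varepsilon)\ln n/\log_2\ln n$ the equality $D(H)=L(H)+2$ fails whp. The lower limit is the natural one, since $H$ has bounded order when $c\le n^{-\varepsilon}$. For $\varepsilon\ln n\le c\le(\ln n)^{O(1)}$ we obtain
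\[ D(H)=\log_2\ln n-\log_2\ln\ln n+O(1). \]
Above the connectivity threshold this is the depth of the whole random graph.

Several ideas are taken from \cite{B}: adding a leaf to get a lower bound, the recursion on medians of a tree, the use of the kernel and its local sparseness, and, near $c=1$, recognizing a vertex by the pattern of leaves along a path. The two main new steps are Theorem \ref{assembly}, which keeps the cost of naming a vertex from being added to the cost of counting its leaves, and the cheap definition of the kernel vertices in Section \ref{giant}. The latter identifies vertices by distances to landmarks, as in work on metric dimension \cite{BMP}. It uses expansion of connected sets in the manner of Fountoulakis and Reed \cite{FR}, and the known description of the automorphisms of the core \cite{Lu88,LM,VZ}.

\section{Notation and Terminology}

We write $B(X,t)$ and $S(X,t)$ for the sets of vertices at distance at most $t$ and exactly $t$ from $X$. We put $\partial X=S(X,1)$ and call it the \emph{neighborhood} of $X$. A set of vertices is \emph{connected} if it induces a connected graph. The maximum degree is $\Delta$.

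The \emph{core} of a connected graph is its largest subgraph of minimum degree at least $2$. Vertices of degree at least $3$ in the core are \emph{kernel vertices}. The \emph{kernel} $K$ is the multigraph on them that has an edge for each path of the core, possibly closed, whose ends are its only kernel vertices. Loops and double edges count as cycles.

A \emph{branch} at $v$ is a component of $H-v$ that is a tree and is joined to $v$ by exactly one edge. It is rooted at the neighbor of $v$. A \emph{$(j,x)$-bundle} is a set of $j$ isomorphic branches of order $x$ at the same vertex.

Boolean operations do not increase depth. If a binary relation has a formula of depth $q$, then repeated halving expresses ``there is a walk of length $j$ from $x$ to $y$ in this relation'' in depth $q+\ceil{\log_2j}$. We may also prescribe a property of depth $q$ for each vertex of the walk.

Two vertices of $H$ have the same \emph{$q$-type} if they satisfy the same formulas of depth at most $q$ with one free variable. Each $q$-type is described by one such formula. A vertex is \emph{$q$-definable} if no other vertex has its $q$-type. It is \emph{$(q,\rho)$-located} if all vertices of its $q$-type are within distance $\rho$ of it. Where we say so, formulas may also mention fixed vertices, called \emph{parameters}. For lower bounds we use the Ehrenfeucht game \cite{Sp}: if Duplicator survives $k$ rounds on $H$ and some $H'\not\cong H$, then $D(H)>k$.

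Put $p=c/n$ and $G=\cG(n,p)$. Let $m$ be the order of its largest component $H$, and let $N$ be the number of vertices of $H$ outside the core. By passing to subsequences we may always assume that $c$ lies in a single regime. The following statements hold whp.
\begin{enumerate}
\item[(F1)] If $c\ge n^{-o(1)}$ and $n^{1/3}(c-1)\to-\infty$, then $H$ is a tree and $m$ exceeds any given constant.
\item[(F2)] If $c\to1$ and $n^{1/3}(c-1)$ is bounded below, then $m\ge\sqrt n$ and $N\sim m$.
\item[(F3)] If $c\ge1+\delta$, then $m=\Theta(n)$ and $H$ has at least two cycles. Every other component has $O(\ln n)$ vertices and at most one cycle. Moreover,
\[
N=\begin{cases}\Theta(n)&\text{if }c=O(1),\\ n\me^{-(1+o(1))c}&\text{if }c\to\infty\text{ and }c=o(\ln n),\end{cases}
\]
and $N\le n\me^{-c/2}$ if $c=\Omega(\ln n)$. For fixed $c>1$ we have $N/m=\mu+O(n^{-1/3})$, where $\mu<1$ solves $\mu\me^{-\mu}=c\me^{-c}$.
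\item[(F4)] If $1+\delta\le c\le n^{1/3}$, then every automorphism of the core of $H$ fixes every kernel vertex.
\end{enumerate}
For (F1)--(F3) see \cite{Bo,JLR,Lu91,PW}. The estimates of $N$ for $c\to\infty$ come from counting vertices of small degree: $N$ is at least the number of leaves of $H$, and at most twice the number of vertices of degree $1$ or $2$.

Fact (F4) combines two results. For $c=O(1)$, Verbitsky and Zhukovskii \cite{VZ} proved that whp the automorphism group of the core is generated by reflections of loops of the kernel and transpositions of parallel kernel edges of equal length. For $c\to\infty$ the group is whp trivial \cite{Lu88}, \cite[Theorem 1]{LM}.

\begin{lemma}\label{balls}
Let $M$ be a constant. With probability $1-\me^{-\Omega(\ln^3n)}$ we have $|B(v,t)|\le\max\{1,c\}^t\ln^7n$ for all vertices $v$ of $G$ and all $t\le M\ln n$.
\end{lemma}

\begin{proof}
Let $b_t=\big(\max\{1,c\}(1+1/\ln n)\big)^t\ln^5n$. Given the first $t$ levels of the breadth-first search from $v$, with $|S(v,t)|\le b_t$, the size of the next level is dominated by a binomial variable of mean at most $cb_t$. By Chernoff's bound it exceeds $b_{t+1}$ with probability $\me^{-\Omega(\ln^3n)}$. Now sum over $t$ and $v$.
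\end{proof}

\section{General Graphs}\label{general}

The following deterministic theorem is behind all our upper bounds.

\begin{theorem}\label{assembly}
There is an absolute constant $C$ with the following property. Let $H$ be a connected graph containing no $K_{2,3}$, and let $h,s,\sigma\ge2$ be integers. Let $R$ be a non-empty set of $q$-definable vertices, none of them a leaf. Call the components of $H-R$ \emph{pieces}, and call a vertex \emph{heavy} if it is adjacent to more than $h$ leaves. Suppose that:
\begin{enumerate}
\item[(a)] each piece has at most $s$ vertices and at most one cycle, and sends at most two edges to $R$; among the pieces with a given neighborhood, at most two are not branches;
\item[(b)] every $(j,x)$-bundle with $j\ge2$ has $jx\le\sigma$, and has $j\le h$ if $x\ge2$;
\item[(c)] every path joining two heavy vertices has at least two vertices in $R$.
\end{enumerate}
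Then
\begin{equation}\label{eq:assembly}
D(H)\le\max\big\{L(H)+2,\ \ q+C,\ \ h+C(\log_2s+\sqrt\sigma\log_2\sigma)\big\}.
\end{equation}
\end{theorem}

\begin{proof}
\step{Step 1: heavy vertices.} Let $v$ be a heavy vertex in a piece with neighborhood $\{a,a'\}$, where possibly $a=a'$. Consider the following property of $x$:
\begin{quote}
$x\notin\{a,a'\}$ is heavy, and the ball of radius $s$ about $x$ in $H-\{a,a'\}$ avoids $R$ and contains a neighbor of $a$.
\end{quote}
It holds for $v$. Any $x$ with this property lies in a piece adjacent to $a$, so $x=v$ by (c). Heaviness has depth $h+2$, and $a,a'$ can be quantified using their definitions. So every vertex of
$R^+=R\cup\{\text{heavy vertices}\}$ is $q^+$-definable, where $q^+=\max\{q,h,\log_2s\}+O(1)$.

Call the components of $H-R^+$ \emph{parts}. Each piece has at most one heavy vertex, so each part has at most three neighbors. It is still true that at most two parts with a given neighborhood are not branches. Indeed, if the neighborhood contains a vertex $v\in R^+\setminus R$, then these parts lie in the piece of $v$. Each of them uses an edge from that piece to $R$, or else its cycle.

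\step{Step 2: describing a part.} Let $X$ be a component of $H-Z$ that lies within a part. We construct a formula $\beta_X(z)$, with further free variables for the members of $Z$. In every graph it will say that the component of $z$, after the removal of $Z$, is isomorphic to $X$ \emph{over $Z$}. This means that the isomorphism also preserves adjacency to each member of $Z$. Call two vertices \emph{$Z$-linked} if a path of length at most $s$ joins them and avoids $Z$. This relation has depth $\ceil{\log_2s}$.

Choose a \emph{pivot} $w\in X$ on the cycle of $X$, if there is one. Otherwise choose $w$ so that all components of $X-w$ have at most $|X|/2$ vertices. For a component $Y$ of $X-w$, let $j(Y)$ be the number of components of $X-w$ isomorphic to $Y$ over $Z\cup\{w\}$. The formula $\beta_X(z)$ says that $z$ is $Z$-linked to a vertex $w$ such that:
\begin{itemize}
\item $w$ has the right adjacencies to $Z$;
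\item each neighbor of $w$ outside $Z$ satisfies some $\beta_Y$;
\item for each $Y$ there are $j(Y)$, but not $j(Y)+1$, vertices satisfying $\beta_Y$, no two of which are $(Z\cup\{w\})$-linked.
\end{itemize}
By induction on $|X|$, the formula has the required meaning.

Start with a part $X$ and $Z=\partial X$. The recursion runs along chains $X=Y_0\supset Y_1\supset\cdots$ with at most $\log_2s+2$ members. Put $j_i=j(Y_i)$ for $i\ge1$. Let $j_0$ be the number of parts isomorphic to $X$ over $\partial X$, except that $j_0=1$ if $X$ is a leaf. The depth of $\beta_X$ is at most $O(\log_2s)+\max\sum_{i\ge1}j_i$, with the maximum taken over all chains.

If $j_i\ge3$, then the copies of $Y_i$ form a bundle. For $i=0$ this was shown in Step~1. For $i\ge1$, suppose $Y_i$ is not a branch at the pivot. Then three copies of it give the surrounding piece three edges to $R$ or two cycles, contrary to (a).

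Pivots are not heavy, so (b) gives $j_i\le h$ for all $i$. The bundles along a chain are nested, so the product of the numbers $j_i\ge3$ is at most $\sigma$. Hence there are at most $\log_2\sigma$ such numbers, and at most one of them exceeds $\sqrt\sigma$. Therefore
\begin{equation}\label{eq:chain}
\sum_{i\ge0}j_i\le h+\sqrt\sigma\log_2\sigma+O(\log_2s).
\end{equation}

\step{Step 3: the sentence.} We take the conjunction of four statements. In them, a vertex of $R^+$ is named by one quantifier and its defining formula.
\begin{enumerate}
\item The definitions of the vertices of $R^+$ each have one solution. These solutions are distinct, have degree at least $2$, and are adjacent as in $H$.
\item A vertex lies outside $R^+$ if and only if it satisfies $\beta_X$, with $Z=\partial X$, for some part $X$.
\item For each part $X$ other than a leaf, exactly $j_0$ components are isomorphic to $X$ over $\partial X$.
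\item Each vertex of $R^+$ is adjacent to the right number of leaves.
\end{enumerate}
These hold in $H$. The only point to check is that a component of $H-\partial X$ isomorphic to $X$ over $\partial X$ contains no vertex of $R^+$. If it did, swapping it with $X$ would be an automorphism moving a definable vertex.

Conversely, in any model, statement 2 shows that each component left after removing $R^+$ is a copy of a part, attached as in $H$. Statements 1, 3 and 4 then give an isomorphism with $H$.

By \eqref{eq:chain}, the depth of statements 1--3 is bounded by the last two terms of \eqref{eq:assembly}. It remains to express statement 4. Put $L=L(H)$. Saying that $v\in R^+$ is adjacent to at least $i$ leaves takes depth $1+\max\{q^+,i+1\}$. So we can afford every $i\le L$. This settles all vertices with fewer than $L$ leaves and gives the lower bound for the others. If $L\le1$, we can also afford $i=L+1$.

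If $L\ge2$, we add the sentence ``no $L+1$ distinct vertices have the same non-empty neighborhood''. It has depth $L+2$, and it forbids $L+1$ leaves at one vertex. It is true in $H$, because $H$ contains no $K_{2,3}$.
\end{proof}

\begin{lemma}\label{lower}
If a connected graph $H$ is not a star, then $D(H)\ge L(H)+2$.
\end{lemma}

\begin{proof}
Let $v$ have $L=L(H)$ leaves, and obtain $H'$ by adding one more leaf at $v$. Duplicator answers leaves at $v$ with leaves at $v$, respecting equalities, and copies all other moves. Within $L+1$ rounds this can fail only in the last round, and only if all moves were distinct leaves at $v$. She then marks any vertex of $H$ other than $v$ and its leaves, and survives.
\end{proof}

The next lemma turns located vertices into definable ones.

\begin{lemma}\label{cut}
Let $\Gamma$ be a graph on a subset of $V(H)$ whose vertex set and adjacency have formulas of depth $q_0$ in $H$. Let $u\in V(\Gamma)$ and $\rho<\rho'$. Suppose that two components of $B_\Gamma(u,3\rho')-u$ each contain a vertex $y$ such that $\rho<\dist_\Gamma(u,y)\le\rho'$ and the set $[y]$ of vertices of $\Gamma$ with the $q$-type of $y$ lies in $B_\Gamma(y,\rho)$. Then $u$ is definable in depth $1+\max\{q,\,q_0+\ceil{\log_2\rho'}\}$.
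\end{lemma}

\begin{proof}
In this depth we can say that $x\in V(\Gamma)$ and $\dist_\Gamma(x,[y])=\dist_\Gamma(u,[y])$ for both vertices $y$. Suppose $v\ne u$ satisfies this. Choose $y$ so that its component does not contain $v$. The whole set $[y]$ lies in that component. A shortest path from $v$ to $[y]$ has length at most $\rho'$, so it stays in $B_\Gamma(u,3\rho')$ and must pass through $u$. Thus $\dist_\Gamma(v,[y])>\dist_\Gamma(u,[y])$, a contradiction.
\end{proof}

\section{Pendant Trees}\label{pendant}

In this section $H$ is one of two random graphs on $m\to\infty$ vertices. The first is a uniformly random tree, for which we put $N=m$. The second is a fixed connected core on $m-N$ vertices, where $1\le N<m$, together with a uniformly random forest rooted at its vertices. The largest component of $\cG(n,p)$ has one of these distributions once we condition on its vertex set and its core (unless $N=0$). Put
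\[
\mu=N/m,\qquad\lambda=\mu\me^{-\mu}\le\me^{-1},\qquad\nu_j=m\lambda^j/j!,\qquad\sigma=\ceil{3\ln m/\ln(1/\lambda)}.
\]

\begin{lemma}\label{forest}
Whp every $(j,x)$-bundle with $j\ge2$ has $jx\le\sigma$.

Suppose further that $\ln(1/\lambda)=o(\ln m)$. Let $\ell$ be the largest integer with $\nu_\ell\ge1$, and let $h=\ell-\floor{\ell/(4\ln\ell)}$. Then the following hold.
\begin{enumerate}
\item[(i)] Let $2\le j=O(\ln m)$. Whp $L(H)\ge j$ if $\nu_j\to\infty$, and whp $L(H)<j$ if $\nu_j\to0$. In particular, whp $|L(H)-\ell|\le1$.
\item[(ii)] Whp there is no $(h,x)$-bundle with $x\ge2$.
\item[(iii)] Suppose some pairs of vertices in each graph are declared \emph{close}, in such a way that deleting a leaf does not affect the remaining pairs. Then whp either $H$ has more than $m^{3/2}$ close pairs, or no two vertices with more than $h$ leaves each are close.
\end{enumerate}
\end{lemma}

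Under the further assumption we have $\ell\to\infty$ and $\ln m\sim\ell\ln(\ell/\lambda)$. Hence
\begin{equation}\label{eq:ell}
\ell\sim\frac{\ln m}{\ln(1/\lambda)+\ln\ln m},\qquad\sigma=O(\ell\ln\ell).
\end{equation}
Consequently, \emph{if $s\le\ell^{O(1)}$, then whp the last term of \eqref{eq:assembly} is less than $L(H)$}.

\begin{proof}
There are $km^{m-k-1}$ forests on $m$ labeled vertices with $k$ given roots. Specify branches on $x$ labeled non-core vertices, and specify where they are attached among the other vertices. They are all present with probability $\pi(x)=(m-x)^{N-x-1}/m^{N-1}$ in the forest model, and $\pi(x)=(m-x)^{m-x-2}/m^{m-2}$ for trees. Put $w(x)=N(N-1)\cdots(N-x+1)\,\pi(x)$. In the forest model,
\[
(m-x)w(x)=m\,\frac{x!}{x^x}\,\Pr\big(\Bin(N,x/m)=x\big)\le m\,\frac{x!}{x^x}\,(\mu\me^{1-\mu})^x
\]
by Chernoff's bound. For trees there is an extra factor $m/(m-x)\le x+1$. In both cases
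\begin{equation}\label{eq:w}
(m-x)w(x)\le6x^2m\lambda^x.
\end{equation}
If $\ln(1/\lambda)=o(\ln m)$, then $N=m^{1-o(1)}$, and so $w(x)\sim\lambda^x$ for $x=O(\ln m)$.

The expected number of bundles of $j$ copies of a rooted tree $F$ of order $x$ is
\[ \frac{(m-jx)\,w(jx)}{j!\,\aut(F)^j}. \]
The sum of $1/\aut(F)$ over all such $F$ is $x^{x-1}/x!\le\me^x\le\lambda^{-x}$. So the expected number of $(j,x)$-bundles is at most
\begin{equation}\label{eq:bundle}
6(jx)^2m\lambda^{(j-1)x}/j!.
\end{equation}
The sum over $j\ge2$ and $jx>\sigma$ is $O(\sigma^3m\lambda^{\sigma/2})=o(1)$. This proves the first statement.

(i) Let $l(v)$ be the number of leaves at $v$. For $2\le j,j'=O(\ln m)$ we have
\[
\E\sum_v\binom{l(v)}j\sim\nu_j,\qquad
\E\sum_{v\ne v'}\binom{l(v)}j\binom{l(v')}{j'}\sim\nu_j\nu_{j'}.
\]
The first formula settles the case $\nu_j\to0$. Now let $X$ count the vertices with $l(v)=j$. The indicator of this event equals $\sum_{i\ge0}(-1)^i\binom{j+i}j\binom{l(v)}{j+i}$, and the partial sums are alternately upper and lower bounds for it. Since $\binom{j+i}j\nu_{j+i}=\nu_j\lambda^i/i!$, we obtain
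\[ \E X\sim\me^{-\lambda}\nu_j,\qquad \E X(X-1)\le(1+o(1))(\me^{-\lambda}\nu_j)^2. \]
If $\nu_j\to\infty$, Chebyshev's inequality gives $X>0$ whp. Finally, $\nu_{\ell-1}\to\infty$ and $\nu_{\ell+2}\to0$.

(ii) Sum \eqref{eq:bundle} over $x\ge2$ with $j=h$, and use $\nu_{\ell+1}<1$. The result is
\[
O(h^2m\lambda^{2h-2}/h!)=O\big(\ell^2\lambda^{2h-\ell-3}(\ell+1)^{\ell+1-h}\big)\le\me^{-(3/4-o(1))\ell}.
\]

(iii) Suppose $H$ has at most $m^{3/2}$ close pairs and one of them is as described. Delete $h$ leaves at each of its two vertices. The remaining graph also has at most $m^{3/2}$ close pairs, and our pair is one of them. Counting the ways to reverse the deletion bounds the probability of this event by $2m^{3/2}w(2h)/h!^2$. As $h\sim\ell$, we have $\lambda^h/h!=m^{-1+o(1)}$, and the bound is $m^{-1/2+o(1)}$.
\end{proof}

\section{The Giant Component}\label{giant}

Throughout this section
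\[ 1+\delta\le c\le\exp(\ln^{1/10}n) \]
with $\delta>0$ fixed. Implied constants may depend on $\delta$. When $c\ge\sqrt{\ln n}$ we take $\delta=1$, so they are absolute.

\subsection{Upper Bound}

We apply Theorem \ref{assembly} with $R=V(K)$. The main task is to define the kernel vertices cheaply.

Choose a constant $\gamma>0$ such that $1+\ln c\le(1-3\gamma)c$ for all $c\ge1+\delta$. Then choose $\beta\in(0,1/4]$ with $\beta\ln(\me/\beta)\le\gamma$. Put
\[
s=1+\Big\lceil\frac{2\ln n}{\gamma c}\Big\rceil,\qquad
t_0=\Big\lceil\frac{6\ln\ln n}{\ln(1+\beta c)}\Big\rceil,\qquad
\Lambda=c^{t_0}\ln^{10}n,\qquad r=\floor{\ln^{1/4}n}.
\]
Since $\ln(1+\beta c)\ge\beta\ln(1+c)$, we have $t_0=O(\ln\ln n)$ and $\ln\Lambda=O(\ln c+\ln\ln n)$. By Lemma \ref{balls}, whp all balls of radius $t_0$ have at most $\Lambda$ vertices.

Call a vertex $y$ \emph{rich} if $|S(y,t)|\ge\ln^5n$ for some $t\le t_0$. By (F3), whp all rich vertices of $G$ lie in $H$.

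\subsubsection{Probabilistic Part}

\begin{lemma}\label{structure}
Let $M$ be a constant. Whp the following hold.
\begin{enumerate}
\item[(i)] Every connected set $X$ with $s\le|X|\le n/(c\ln n)$ has $|\partial X|\ge\beta c|X|$.
\item[(ii)] Every connected set $X$ with $s\le|X|\le n/\Lambda^2$ contains at least $|X|/\Lambda$ rich vertices.
\item[(iii)] Every component of $H-V(K)$ has fewer than $s$ vertices.
\item[(iv)] No connected subgraph of $K$ on at most $M\ln\ln n$ vertices has more edges than vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a given set $X$ of size $x$, the variable $|\partial X|$ is binomial with mean $(1-o(1))cx$ and is independent of $G[X]$. By Chernoff's bound, the expected number of violating sets of size $x$ is at most
\[
\binom nxx^{x-2}p^{x-1}\,\me^{-(1-o(1))cx}(\me/\beta)^{\beta cx}\le n\me^{-\gamma cx}.
\]
The sum over $x\ge s$ is $O(1/n)$.

(ii) Applying (i) $t_0$ times gives $\sum_{y\in X}|B(y,t_0)|\ge(1+\beta c)^{t_0}|X|\ge|X|\ln^6n$. A vertex that is not rich contributes at most $(t_0+1)\ln^5n\le\frac12\ln^6n$. A rich vertex contributes at most $\Lambda$.

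(iii) Such a component is a tree with at most two outgoing edges. Suppose it has at least $s$ vertices. Root it, and take a minimal subtree of at least $s$ vertices that consists of a vertex and all its descendants. This set has at most $s\Delta$ vertices and at most three neighbors, contrary to (i).

(iv) Suppose $K$ has a connected subgraph with $j\le M\ln\ln n$ vertices and $j+1$ edges. Add to its vertices the components of $H-V(K)$ that lie on these edges. By (iii) we get a connected set of size $x\le j+(j+1)s$. It spans at least $x+1$ edges, and only $j$ of its vertices can have neighbors outside it. Since $(1-p)^{n-x}\le1/(\me c)$, the expected number of such sets is at most
\[
\binom nxx^{x+2}p^{x+1}x^j(1-p)^{(x-j)(n-x)}\le\frac cn\,x^{j+2}(\me c)^j=n^{-1+o(1)}.
\]
Now sum over $j$ and $x$.
\end{proof}

For a vertex $y$, a set $Q\not\ni y$ and an integer $g\ge0$, define the \emph{private sphere}
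\[ S_t(y,Q,g)=\{z:\ \dist(z,y)=t,\ \ \dist(z,Q)>t+g\}. \]

\begin{lemma}\label{growth}
With probability $1-\me^{-\Omega(\ln^3n)}$ the following holds for all $y$, all $Q$ with $|Q|<r$, and all $g\le2t_0$. If $|S_t(y,Q,g)|\ge\ln^5n$ for some $t\le t_0$, then
\[ |S_t(y,Q,g)|\ge c^t/\Lambda\qquad\text{for all $t\ge t_0$ with }c^t\le n/\Lambda^4. \]
The same is true in $\cG(n',p)$ for $n-n/\Lambda\le n'\le n$.
\end{lemma}

\begin{proof}
Write $S_t=S_t(y,Q,g)$ and $U_t=B(y,t)\cup B(Q,t+g)$. Exposing the pairs that meet $U_{t-1}$ determines $U_t$ and $S_t\subseteq U_t\setminus U_{t-1}$. A vertex outside $U_t$ belongs to $S_{t+1}$ if it has a neighbor in $S_t$ and no other neighbor in $U_t\setminus U_{t-1}$.

By Lemma \ref{balls} we may stop the exposure if $|U_t|$ exceeds $rc^{t+g}\ln^7n$, which is at most $n/(c\ln^2n)$ in our range. Until then, $|S_{t+1}|$ is conditionally binomial with mean at least $(1-O(\ln^{-2}n))\,c|S_t|$. If $|S_t|\ge\ln^5n$, then
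\[ |S_{t+1}|\ge(1-1/\ln n)\,c|S_t|\ge|S_t| \]
with probability $1-\me^{-\Omega(\ln^3n)}$. There are $O(\ln n)$ steps, so $|S_t|=\Omega(c^{t-t_0}\ln^5n)$. A union bound over the $n^{r+o(1)}$ choices of $y,Q,g,t$ completes the proof.
\end{proof}

Call a vertex \emph{$d$-tame} if its ball of radius $d$ induces a tree and all vertices of this ball have degree at least $c/2$ in the whole graph.

\begin{lemma}\label{tame}
If $c\ge\sqrt{\ln n}$ and $d\le\min\{c,\ln n\}/(20\ln c)$, then whp all but $o(n)$ vertices of $G$ are $d$-tame.
\end{lemma}

\begin{proof}
Fix a vertex. Counting paths from it, the probability that its ball contains a vertex of degree below $c/2$ is at most $2c^d\me^{-c/9}=o(1)$. The probability that the ball contains a cycle is at most $(2d+1)^2c^{2d+1}/n=o(1)$. Apply Markov's inequality.
\end{proof}

\subsubsection{Locating the Rich Vertices}

Call $P=\{a_1,\dots,a_r\}$ a set of \emph{seeds} if for each $i$ there is $t\le t_0$ with
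$|S_t(a_i,P\setminus\{a_i\},0)|\ge\ln^5n$. Whp seeds exist, and we choose them together with a tuple $\bar a$ of parameters as follows.

If $c<\sqrt{\ln n}$, we take $r$ rich vertices at mutual distances greater than $2t_0$. They can be found greedily, since Lemma \ref{structure}(ii) gives $\Omega(n/\Lambda^3)$ rich vertices. All $r$ seeds are parameters.

If $c\ge\sqrt{\ln n}$, we take an $(r+t_0)$-tame vertex $a_1$ and a path $a_1\dots a_r$. The private spheres of radius $t_0$ have at least $(c/2-2)^{t_0}\ge\ln^6n$ vertices. The parameters are only $a_1$ and $a_r$. Each $a_i$ is defined by its distances from them, in depth $\ceil{\log_2r}$.

Put $k=\ceil{10\ln\Lambda/\ln r}$. Then $k\le\sqrt r$, so $\binom rk\ge r^{k/2}\ge\Lambda^5$. Also $k\ln\Lambda=o(\ln n)$.

\begin{lemma}\label{located}
Whp every rich vertex is $(q_1,4t_0)$-located in $H$, using the parameters $\bar a$, where
\[ q_1=\log_2\big(k\,\log_c\Lambda\,\log_cn\big)+O(1). \]
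\end{lemma}

\begin{proof}
Let $\tau$ be the largest integer with $c^\tau\le n/\Lambda^{10}$. For an $r$-tuple $P$ put
\[ A=B(P,\tau),\qquad W=V(G)\setminus A,\qquad F_i=S_\tau(a_i,P\setminus\{a_i\},0). \]
By Lemmas \ref{balls} and \ref{growth}, whp every set of seeds satisfies
\begin{equation}\label{eq:seeds}
|A|\le n/\Lambda^9,\qquad|F_i|\ge n/\Lambda^{12}\quad\text{for all }i.
\end{equation}
The \emph{label} of $z\in W$ is the set of all $i$ such that $z$ has a neighbor in $F_i$.

\step{Claim.} \emph{Whp, for every $P$ satisfying \eqref{eq:seeds}, there is $t\le13k\log_c\Lambda$ with the following property. If $y$ is rich in $G[W]$ and $y'\in W$ has $\dist_{G[W]}(y,y')>2t_0$, then some label occurs in $B_{G[W]}(y,t)$ but not in $B_{G[W]}(y',t)$.}

\smallskip
To prove this, fix $P$ and expose the pairs that meet $B(P,\tau-1)$. This determines $A$ and the disjoint sets $F_i\subseteq S(P,\tau)$. Assume \eqref{eq:seeds}. The graph $G[W]$ is still distributed as $\cG(|W|,p)$. The labels are independent of it and of each other.

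A label contains $i$ with probability $1-(1-p)^{|F_i|}\ge\frac12\Lambda^{-12}$, independently for different $i$. These probabilities sum to at most $p|A|=o(1)$. So each $k$-subset of $\{1,\dots,r\}$ is the label of a given vertex with probability at least $\Lambda^{-13k}$.

Sort the $k$-subsets into at most $\Lambda$ dyadic classes according to this probability. We obtain $\eta\ge\Lambda^{-13k}$ and a family $\cI$ of at least $\Lambda^4$ labels, each having probability in $[\eta,2\eta]$. Note that $1/\eta\ge|\cI|$.

Let $t$ be the largest integer with $c^t\le1/(\eta\Lambda)$. Then $t_0\le t\le13k\log_c\Lambda$ and $c^t\le n/\Lambda^4$. Now expose $G[W]$. By Lemmas \ref{balls} and \ref{growth}, with probability $1-\me^{-\Omega(\ln^3n)}$ all pairs $y,y'$ as in the claim satisfy, within $G[W]$,
\[ |B(y',t)|\le\frac1{20\eta},\qquad|B(y,t)\setminus B(y',t)|\ge\frac{c^t}\Lambda\ge\frac1{\eta\Lambda^3}. \]

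Fix such a pair and expose the labels on $B(y',t)$. The expected number of vertices there with a label in $\cI$ is at most $|\cI|/10$. So, except with probability $\me^{-\Omega(|\cI|)}$, at least half of the labels in $\cI$ are absent from $B(y',t)$. The probability that all these labels are also absent from $B(y,t)\setminus B(y',t)$ is at most
\[ \exp\Big(-\frac1{\eta\Lambda^3}\cdot\frac{\eta|\cI|}2\Big)\le\me^{-\Lambda/2}. \]
A union bound over the at most $n^{r+2}$ choices of $P,y,y'$ proves the claim.

\smallskip
Return to our chosen seeds. Membership in $A$ or in $F_i$ has depth $\log_2\tau+O(1)$. Hence ``$x\in W$ and a given label occurs in $B_{G[W]}(x,t)$'' has depth $\log_2\tau+\log_2t+O(1)$. Denote this depth by $q_2$. A rich vertex at distance more than $t_0$ from $A$ is rich in $G[W]$, so it is $(q_2,2t_0)$-located by the claim. This covers all but $|A|\Lambda\le n/\Lambda^8$ rich vertices.

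Finally, let $y$ be any rich vertex and let $\dist(y,y')>4t_0$. Write $S_i=S_i(y,\{y'\},2t_0)$. Then $S_i=S(y,i)$ for $i\le t_0$, so Lemma \ref{growth} applies. Let $\tau'$ be the largest integer with $c^{\tau'}\le n/\Lambda^4$. The set $\bigcup_{i\le\tau'}S_i$ is connected and has at least $n/\Lambda^6$ vertices. Applying Lemma \ref{structure}(ii) to a connected subset of size $\ceil{n/\Lambda^6}$, we find at least $n/\Lambda^7$ rich vertices in it.

One of these, say $z\in S_i$, is therefore $(q_2,2t_0)$-located. Since $\dist(y',z)>i+2t_0$, the vertex $y'$ has no vertex of the $q_2$-type of $z$ within distance $i$. But $y$ has one. So a formula of depth $1+\max\{q_2,\ceil{\log_2\tau'}\}\le q_1$ separates $y$ from $y'$.
\end{proof}

\subsubsection{Defining the Kernel}

\begin{lemma}\label{kernel}
Whp every kernel vertex is $q$-definable in $H$, without parameters, where
\[ q=|\bar a|+\max\{q_1,\ O(\ln s+\ln\ln\ln n)\}+O(1). \]
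\end{lemma}

\begin{proof}
Call a neighbor $w$ of $x$ \emph{long} if some non-backtracking walk of length $s+2$ starts with $xw$. Halving the walk, with two quantifiers for the middle edge, expresses this in depth $O(\ln s)$. By Lemma \ref{structure}(iii), $w$ is long exactly when it is not the root of a branch at $x$. So the core vertices are those with at least two long neighbors, and the kernel vertices are those with at least three. Kernel edges have length at most $s$. Hence the simple graph $\Gamma$ underlying $K$ has formulas of depth $q_0=O(\ln s)$, as do the lengths of the kernel edges.

Put $\rho=6t_0$, $b=\ceil{\log_2s}$ and $\rho'=\rho+2b+1$. All three are $O(\ln\ln n)$. Let $u$ be a kernel vertex without a loop. By Lemma \ref{structure}(iv), the ball $B_\Gamma(u,3\rho')$ spans at most one cycle of $K$.

We claim that two components of $B_\Gamma(u,3\rho')-u$ contain a vertex at $\Gamma$-distance $\rho+b+1$ from $u$. Suppose a component $Y$ contains no such vertex. Then all edges at $Y$ lie within $Y\cup\{u\}$, so $(3|Y|+1)/2\le|Y|+1$. Thus $Y$ is a single vertex with a loop and one edge to $u$. This uses the only cycle, so the other edges at $u$, of which there are at least two, enter distinct components that do reach the required distance. If there is no such $Y$, then the three or more edges at $u$ enter at least two components. The claim follows.

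Take a vertex $w$ at distance $\rho+b+1$ in either component. Write $B_i=B_\Gamma(w,i)$. For $i<b$ the set $B_{i+1}$ spans at most $|B_{i+1}|$ edges of $K$. Counting degrees gives
\[ 3|B_i|+(|B_{i+1}|-|B_i|)\le2|B_{i+1}|, \]
that is, $|B_{i+1}|\ge2|B_i|$. So $|B_b|\ge s$.

The core paths between vertices of $B_b$ therefore contain a connected set of size $s$. By Lemma \ref{structure}(ii), it contains a rich vertex $y$. Let $y^*\in B_b$ be a kernel vertex nearest to $y$. Since $|B(y,t_0)|>s$, we have $\dist(y,y^*)\le t_0$. By Lemma \ref{located}, one more quantifier locates $y^*$ within distance $6t_0=\rho$. Distances in $\Gamma$ are at most those in $H$. Also $y^*$ lies in the component of $w$, and $\rho<\dist_\Gamma(u,y^*)\le\rho'$. Lemma \ref{cut} now defines $u$ using the parameters $\bar a$.

A kernel vertex with a loop has a loopless neighbor in $\Gamma$, and it is the only looped neighbor of that vertex, by Lemma \ref{structure}(iv). So every kernel vertex $u$ has a defining formula $\psi_u(x,\bar a)$ of depth $\max\{q_1,O(\ln s+\ln\ln\ln n)\}+O(1)$.

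It remains to remove the parameters. Let $\Psi(\bar z)$ say the following: the formulas $\psi_u(x,\bar z)$ have unique solutions; these are distinct kernel vertices; and between any two of them, equal or not, the number of kernel edges of each length is the same as between the corresponding vertices $u$. These numbers are at most $2$, so the depth grows only by $O(1)$.

Clearly $\Psi(\bar a)$ holds. Any $\bar z$ satisfying $\Psi$ gives a permutation of $V(K)$ that extends to an automorphism of the core. By (F4) this permutation is the identity. Hence $\exists\bar z\,(\Psi(\bar z)\wedge\psi_u(x,\bar z))$ defines $u$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{dense}, and of Theorem \ref{exact} for $c\ge1+\delta$]
Take $R=V(K)$. Whp $G$ contains no $K_{2,3}$, as the expected number of copies is at most $c^6/n$. Condition (a) of Theorem \ref{assembly} follows from Lemma \ref{structure}(iii) and (iv).

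Suppose first that $c=o(\ln n)$. By (F3), $\ln(1/\lambda)$ is bounded if $c$ is, and $\ln(1/\lambda)\sim c$ if $c\to\infty$. So Lemma \ref{forest} applies, and whp
\begin{equation}\label{eq:L}
L(H)\sim\ell\sim\frac{\ln n}{c+\ln\ln n}.
\end{equation}
It also gives condition (b). For (c), declare two vertices close if they are joined by a path with at most one kernel vertex. There are $O(ms\Delta)=m^{1+o(1)}$ close pairs, so Lemma \ref{forest}(iii) applies.

From $\ln n\sim\ell\ln(\ell/\lambda)$ we get $s=O(\ell\ln\ell)$. Thus the last term of \eqref{eq:assembly} is less than $L(H)$, and so is the term $O(\ln s)$ in Lemma \ref{kernel}.

If instead $c=\Omega(\ln n)$, then $s=O(1)$. By (F3) and Lemma \ref{forest}, either $N=0$ or $\sigma=O(1)$. So whp all bundles with $j\ge2$ have bounded total order, and $L(H)=O(1)$. Conditions (b) and (c) hold with $h=\sigma$ a large constant, and the last term of \eqref{eq:assembly} is bounded.

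It remains to evaluate $q$. If $c<\sqrt{\ln n}$, then $q=O(\ln^{1/4}n)=o(L(H))$, so $D(H)\le L(H)+2$. If $c\ge\sqrt{\ln n}$, then $|\bar a|=2$, $\log_c\Lambda=O(1)$ and $k=O(\ln c/\ln\ln n)$. Hence
\[ q_1\le\log_2\frac{\ln n}{\ln\ln n}+O(1), \]
which gives the upper bound in Theorem \ref{dense}. For $c\le(1-\varepsilon)\ln n/\log_2\ln n$, its second term is less than $L(H)$ by \eqref{eq:L}. Lemma \ref{lower} gives the matching lower bound.
\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of the lower bound in Theorem \ref{dense}]
In view of Lemma \ref{lower}, it is enough to show that $D(H)>k$, where now
\[ d=\Big\lfloor\frac{\min\{c,\ln n\}}{20\ln c}\Big\rfloor,\qquad k=\floor{\log_2d}-1. \]
We use a locality argument of the usual kind. By Lemmas \ref{balls} and \ref{tame}, whp $H$ has at least $n/2$ vertices that are $d$-tame, and its balls of radius $d$ have at most $n^{1/10}$ vertices. Let $H'$ be the disjoint union of $H$ and a $\ceil c$-regular graph of girth greater than $2d+1$. All the added vertices are $d$-tame.

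Put $d_i=2^{k-i}$. Duplicator plays on $H$ and $H'$ so that after round $i$ the following hold.
\begin{enumerate}
\item[(A)] Two marked vertices are at the same distance as their partners, or both distances exceed $d_i$.
\item[(B)] Each pair of partners is declared \emph{copied} or \emph{free}. A copied pair is the same vertex of $H$ in both graphs. Both members of a free pair are $2d_i$-tame. In each graph, copied vertices are at distance more than $d_i$ from free ones.
\end{enumerate}
Since $d_k=1$, condition (A) after round $k$ means that she survives.

Suppose Spoiler marks $x$ in round $i+1$. Put $g=d_{i+1}$, and let $Q$ be the set of marked vertices within distance $g$ of $x$. By (B), its members are all copied or all free.

\step{Case 1: $Q$ is non-empty and copied.} Duplicator copies $x$. In both graphs $x$ is at distance more than $g$ from all free vertices.

\step{Case 2: $Q$ is empty.} If $x\in V(H)$ and no marked vertex of the other graph is within distance $g$ of $x$, she copies $x$. Otherwise $x$ is an added vertex, or it is within distance $g$ of a free vertex of the other graph. Either way it is $2g$-tame. She answers with a $d$-tame vertex at distance more than $g$ from all marked vertices, and declares the pair free.

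\step{Case 3: $Q$ is non-empty and free.} Let $Q'$ be the set of partners. The balls of radius $4g$ about a vertex of $Q$ and about its partner are trees, and all paths considered below lie in them. By (A), $Q$ and $Q'$ are isometric. In a tree, the distances among a set of vertices determine the subtree that they span. So the subtrees spanned by $Q$ and $Q'$ are isomorphic.

Let $z$ be the vertex of the first subtree nearest to $x$, and let $z'$ correspond to it. Duplicator chooses $x'$ at distance $\dist(x,z)$ from $z'$, leaving $z'$ in a direction that contains no marked vertex. This is possible because $z'$ has degree at least $c/2>k$. Then $x'$ has the right distances to $Q'$, and both $x$ and $x'$ are $2g$-tame. She declares the pair free.

Suppose a marked vertex $o'\notin Q'$ were within distance $g$ of $x'$. It would be within distance $2g$ of every vertex of $Q'$. By (A), its partner $o$ would have the same distances to $Q$, and hence $\dist(z,o)=\dist(z',o')$. Then
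\[ \dist(x,o)\le\dist(x,z)+\dist(z,o)=\dist(x',o')\le g, \]
so $o\in Q$, a contradiction. Thus (A) and (B) are maintained.
\end{proof}

\section{Random Trees and the Critical Phase}\label{trees}

It remains to prove Theorem \ref{exact} in two cases:
\begin{itemize}
\item $H$ is the largest component of $\cG(n,c/n)$, with $c$ as in (F2);
\item $H$ is a uniformly random tree of order $m\to\infty$.
\end{itemize}
By (F1), the second case also covers $n^{1/3}(c-1)\to-\infty$.

In the second case put $n=m^2$ and $c=1$. The component of vertex $1$ in $\cG(n,1/n)$ is a tree of order $m$ with probability
\[ \binom{n-1}{m-1}m^{m-2}p^{m-1}(1-p)^{m(n-m)+\binom{m-1}2}=\Theta(m^{-3/2}). \]
Conditioned on this, it is uniformly distributed. So any property of all components of $\cG(n,1/n)$ that fails with probability $O(n^{-3})$ holds whp for $H$.

In both cases $m\ge\sqrt n$ and $\lambda\to\me^{-1}$, so $\ell\sim\ln m/\ln\ln m$. Put $b=\ceil{150\ln n}$. The \emph{word} of a path records, in order, which of its vertices are adjacent to a leaf. Such words are called checks in \cite{B}.

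\begin{lemma}\label{critical}
Let $M$ be a constant. Whp $H$ has the following properties.
\begin{enumerate}
\item[(i)] Balls of radius $M\ln n$ have $n^{o(1)}$ vertices, and $\Delta\le2\ln^7n$.
\item[(ii)] No connected subgraph on at most $M\ln n$ vertices has more edges than vertices.
\item[(iii)] Every branch of height at most $M\ln n$ has at most $\ln^7n$ vertices.
\item[(iv)] Any two disjoint paths, each with $b$ vertices and containing no leaf of $H$, have different words.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{balls}.

Part (ii) is trivial for trees. In $G$, a minimal counterexample is a path with two extra edges. The expected number of these is at most $\sum_{x\le M\ln n}x^2c^{x+1}/n=o(1)$.

(iii) Let $F$ be a rooted tree of order $x$. By \eqref{eq:w}, the expected number of branches isomorphic to $F$ is at most $6m^3\me^{-x}/\aut(F)$. Here $\me^{-x}/\aut(F)$ is the probability that a Galton--Watson tree with Poisson$(1)$ offspring is isomorphic to $F$. By the argument of Lemma \ref{balls}, the first $M\ln n$ generations of that tree have more than $\ln^7n$ vertices with probability $\me^{-\Omega(\ln^3n)}$. Now sum over $F$.

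(iv) We work in $G$. Fix disjoint sequences $x_1,\dots,x_b$ and $x'_1,\dots,x'_b$, and condition on their being paths. Call a vertex \emph{fresh} if it is on neither path and no edge at it has been found yet.

At step $i$, expose the pairs between $\{x_i,x'_i\}$ and the fresh vertices. If exactly one edge is found and it has the form $x_iz$, expose the remaining pairs at $z$. The step \emph{succeeds} if $z$ is a leaf. In that case $x'_i$ has no leaf neighbor off the paths: such a neighbor would still have been fresh at step $i$. So, if the paths contain no leaves, their words differ.

While at most $\sqrt n$ vertices are not fresh, each step succeeds with conditional probability at least $\me^{-3}-o(1)>1/25$. This proviso holds throughout if $\Delta\le2\ln^7n$. By Lemma \ref{balls}, the probability that (iv) fails somewhere in $G$ is therefore at most
\[ n^{2b}p^{2b-2}(24/25)^b+\me^{-\Omega(\ln^3n)}=O(n^{-4}).\qedhere \]
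\end{proof}

\begin{proof}[Proof of Theorem \ref{exact} in the remaining cases]
Assume the conclusions of Lemma \ref{critical} with $M$ large. Put $\rho=2b$ and $\rho'=\rho+1$.

By (i), every vertex $y$ starts a shortest path of length $b+1$. Consider the formula saying that some vertex at distance $b+1$ from $x$ is reached by a walk of that length whose inner vertices spell the same word as those of this path. It has depth $O(\ln\ln n)$. By (iv), it holds only within distance $\rho$ of $y$. So every vertex is $(O(\ln\ln n),\rho)$-located.

Call a component of $B(u,3\rho')-u$ \emph{deep} if it contains a vertex at distance $\rho'$ from $u$. Otherwise call it a \emph{twig} at $u$. A twig is a whole component of $H-u$. Let $H_0$ be obtained from $H$ by deleting all twigs.

We claim that every deleted vertex lies in a twig at a vertex of $H_0$. Let $Y$ be a largest twig containing it, say a twig at $u$. Suppose $u$ lies in a twig $Y'$ at $u'$. If $u'\notin Y$, then $Y\cup\{u\}\subseteq Y'$, contrary to the choice of $Y$. If $u'\in Y$, then $V(H)=Y\cup Y'$, contrary to (i). This proves the claim. It follows that $H_0$ is connected.

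Let $R$ be the set of vertices of $H_0$ that have two deep components. By Lemma \ref{cut} with $\Gamma=H$, they are all $q$-definable with $q=O(\ln\ln n)$. We check the hypotheses of Theorem \ref{assembly}. By (ii), $H$ contains no $K_{2,3}$.

Let $u\in V(H_0)\setminus R$. All its neighbors in $H_0$ lie in one component of $B(u,3\rho')-u$. By (ii), this ball spans at most one cycle, which has length at most $6\rho'+1$. So $u$ has at most two neighbors in $H_0$. If it has two, then the cycle passes through $u$ and both of them, and so it lies in $H_0$.

It follows that each component of $H_0-R$ is a path or a cycle with $O(\ln n)$ vertices. It cannot be all of $H_0$, by (i). Hence $R\ne\emptyset$, and each of these components is a path sending at most two edges to $R$.

A piece is thus either a twig at a vertex of $R$, or such a path together with the twigs at its vertices. Each piece has diameter $O(\ln n)$. By (ii), it has at most one cycle and sends at most two edges to $R$. Again by (ii), at most two pieces with a given neighborhood are not branches.

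A twig consists of branches of height at most $\rho$, together with at most one short cycle and a short path leading to it. By (i) and (iii), every piece has at most $s=(\ln n)^{O(1)}=\ell^{O(1)}$ vertices. This gives (a).

Condition (b) is given by Lemma \ref{forest}. Two vertices joined by a path with at most one vertex in $R$ are at distance at most $M\ln n$. By (i), there are $m^{1+o(1)}$ pairs of vertices within this distance. So Lemma \ref{forest}(iii) gives (c).

The last two terms of \eqref{eq:assembly} are less than $L(H)$, so $D(H)\le L(H)+2$. Lemma \ref{lower} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twopoint}]
By (F3), whp $m=\Theta(n)$ and $\lambda=c\me^{-c}(1+O(n^{-1/3}))$. Hence $\nu_i=\Theta(n(c\me^{-c})^i/i!)$ for $i=O(\ln n)$. As $j-1\le x-\frac12$ and $j+1\ge x+\frac12$, we have $\nu_{j-1}\to\infty$ and $\nu_{j+1}\to0$. Lemma \ref{forest}(i) gives $L(H)\in\{j-1,j\}$ whp, and Theorem \ref{exact} applies. For trees, $m=n$ and $\lambda=\me^{-1}$.
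\end{proof}

\section{Open Questions}

For $c$ between $\ln n/\log_2\ln n$ and $\ln n$, the two bounds of Theorem \ref{dense} can differ by as much as $\log_2\ln\ln n+O(1)$. We do not know which is closer to the truth.

For large $c$ the lower bound is $\log_2\log_cn-O(1)$. It would be interesting to know how far this remains the right value. It cannot do so all the way to $c=n^{1-\alpha}$, where distinguishing even two independent samples requires a depth that depends on the arithmetic of $\alpha$ \cite{HZ}.

Finally, we have not restricted the number of quantifier alternations. The question from \cite{B} of whether comparable bounds hold with no alternations is not settled here.

\end{document}
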